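\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{key}{Keywords}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb{R}}
\def\Pc{\mathcal{P}}
\def\Nc{\mathcal{N}}
\def\Hh{\mathscr{H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\title{\sc A short proof of the regularity of nodal sets under a weak reflection law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tavares and Terracini proved that the nodal set of a segregated configuration satisfying a local Poho\v zaev identity is a $C^{1,\alpha}$ hyper-surface outside a set of codimension two. We give a short and self-contained proof of their theorem. Near a zero of order one we attach a sign to the configuration, by orienting the top eigenvector of an averaged matrix. The maximum principle then shows that the signed function solves its equation across the nodal set. The proof needs no induction on the dimension, no Reifenberg construction and, except in the plane, no frequency gap.
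\end{abstract}

\begin{key}
Segregated Configurations, Nodal Sets, Almgren's Frequency, Maximum Principle.
\end{key}

\section{Introduction}

\subsection{Statement of the result}

Let $N\geq2$ and let $\Omega\subseteq\R^N$ be open and connected. The purpose of this paper is to give a simpler proof of the following result of Tavares and Terracini \cite[Theorem 1.1]{TT}.

\begin{teo}\label{teo:main}
Let $U=(u_1,\ldots,u_h)\not\equiv0$ have non negative, locally Lipschitz components in $\Omega$, with $u_iu_j\equiv0$ for $i\neq j$ and
\[
-\Delta u_i=f_i(x,u_i)\qquad\text{in }\{u_i>0\}.
\]
Here each $f_i:\Omega\times\R^+\to\R$ is of class $C^1$, and $f_i(x,s)=O(s)$ as $s\to0$, uniformly in $x$. Suppose that for every $x_0\in\Omega$ and almost every $r\in(0,\dist(x_0,\partial\Omega))$ the weak reflection law
\begin{equation}\label{eq:law}
\frac{d}{dr}\Big(\frac1{r^{N-2}}\int_{B_r(x_0)}|\nabla U|^2\Big)
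=\frac2{r^{N-2}}\int_{\partial B_r(x_0)}|\partial_\nu U|^2
+\frac2{r^{N-1}}\int_{B_r(x_0)}\sum_if_i(x,u_i)\langle\nabla u_i,x-x_0\rangle
\end{equation}
holds. Then $\Gamma_U=\{x\in\Omega:U(x)=0\}$ has Hausdorff dimension at most $N-1$, and it has a relatively open subset $\Sigma_U$ with the following properties.
\begin{itemize}
\item $\Gamma_U\setminus\Sigma_U$ has Hausdorff dimension at most $N-2$.
\item $\Sigma_U$ is locally a hyper-surface of class $C^{1,\alpha}$, for every $0<\alpha<1$. At each of its points, the limits of $|\nabla U|$ from the two sides exist, coincide and are not zero.
\item If $N=2$, then $\Gamma_U\setminus\Sigma_U$ is locally finite. Near each of its points, $\Gamma_U$ is the union of finitely many $C^1$ arcs which leave that point at equal angles.
\end{itemize}
\end{teo}

The labels of the components play no role in the proof, and we work in the following class of scalar functions.

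\begin{defin}\label{def:P}
A non negative, locally Lipschitz function $u\not\equiv0$ belongs to $\Pc(\Omega)$, with potential $c\in L^\infty(\Omega)$, if
\begin{itemize}
\item[(P1)] $-\Delta u=cu$ weakly in $\{u>0\}$;
\item[(P2)] for every $x_0\in\Omega$ and almost every $r\in(0,\dist(x_0,\partial\Omega))$,
\[
\frac{d}{dr}\Big(\frac1{r^{N-2}}\int_{B_r(x_0)}|\nabla u|^2\Big)
=\frac2{r^{N-2}}\int_{\partial B_r(x_0)}(\partial_\nu u)^2
+\frac2{r^{N-1}}\int_{B_r(x_0)}cu\langle\nabla u,x-x_0\rangle.
\]
\end{itemize}
We write $\Pc_0$ for the set of elements of $\Pc(\R^N)$ with potential $c\equiv0$.
\end{defin}

Given $U$ as in Theorem \ref{teo:main}, put $u=u_1+\dots+u_h$, and let $c=f_i(x,u_i)/u_i$ on $\{u_i>0\}$ and $c=0$ on $\Gamma_U$. The assumptions on $f_i$ make $c$ locally bounded. The sets $\{u_i>0\}$ are open and disjoint, and the gradient of a Lipschitz function vanishes a.e.\ on its zero set. Hence (P1) holds and \eqref{eq:law} is exactly (P2). Thus $u\in\Pc(\Omega')$ for every connected open set $\Omega'\Subset\Omega$ in which $U\not\equiv0$. Such sets exhaust $\Omega$, so it is enough to prove the conclusions of Theorem \ref{teo:main} for the elements of $\Pc(\Omega)$.

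\medskip
\noindent\textbf{Notations.} For $u\in\Pc(\Omega)$ we set $\Gamma_u=\{u=0\}$ and $\Lambda=\|c\|_{L^\infty(\Omega)}$. A radius $r$ is \emph{admissible} at $x_0$ if $0<r<\dist(x_0,\partial\Omega)$ and $\Lambda r^2\leq1/2$. We write $B_r=B_r(0)$, and $\dim_\Hh$ for the Hausdorff dimension.

\begin{rem}\label{rem:tools}
(a) Connectedness is implicit in \cite{TT}, since otherwise $U$ could vanish on a whole component. In a general open set the theorem applies to each component in which $U\not\equiv0$. The absolute continuity of the energy in $r$, assumed in \cite{TT}, is automatic for Lipschitz functions.

(b) Only textbook results are used without proof. Besides the strong maximum principle and elementary complex analysis, they are the following (see \cite{GT} and \cite[Proposition 1.33]{Hat}). Here $0<\alpha<1$ is arbitrary.
\begin{itemize}
\item[(T1)] If $u\in H^1(B_1)$ solves $-\Delta u=cu$ with $|c|\leq1$, then $\|u\|_{C^{1,\alpha}(B_{1/2})}\leq C(N,\alpha)\|u\|_{L^2(B_1)}$.
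\item[(T2)] In a ball $B$, the Dirichlet problem for $-\Delta$ with bounded right hand side and continuous boundary datum has a unique solution in $C(\overline B)$, and this solution is in $C^{1,\alpha}_{\rm loc}(B)$.
\item[(T3)] A two-sheeted covering of a connected, locally path connected space has a continuous section if every loop lifts to a loop. This is always so if the space is simply connected.
\end{itemize}

(c) We do not discuss the extensions to vector valued components and to variable coefficients which are sketched in \cite{TT}.
\end{rem}

For energy minimizers the theorem is due to Caffarelli and Lin \cite{CL}; see \cite{OVs} for a survey. The proof in \cite{TT} shows that a flat portion of the nodal set satisfies Reifenberg's condition, separates its two sides by an iteration over scales, and identifies the two boundary measures by differentiating one with respect to the other. To apply this, one must already know that the points of frequency one form a relatively open set. This is deduced from a gap in the values of the frequency, proved by an induction on $N$ which calls on the whole regularity argument at each step, on spherical symmetrization and on the Jordan--Brouwer theorem. The dimension bounds are taken from Federer's reduction principle, and the equal angles from \cite{CTV}. The closest later work we know is that of Cheng and Wang \cite{CW}. They treat the scalar problem with $c\equiv0$, assuming stationarity under all inner variations, and they also go through dimension reduction and a frequency gap. Under the same stationarity assumption, Restrepo \cite{R} classifies the solutions homogeneous of degree one, by induction on $N$.

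Our contribution is the regularity argument of Section \ref{sec:regular}, which consists of two short lemmata. It starts from a \emph{single} point of frequency one and tolerates nearby zeros of higher frequency. The openness of the regular set becomes a conclusion, and so the gap and the induction are no longer needed.

The other sections are streamlined versions of known arguments, and are proved in full. The monotonicity formula comes from \cite{Alm,GL,NTTV,TT}. The compactness proof is close to those in \cite{TT,CW,R}. The idea of showing that the nodal set of a homogeneous limit is a linear space, and of removing it if its codimension is at least two, is found in \cite{NTTV}. The dimension estimate is a one-step form of the stratification of Almgren and White \cite{Alm,W}. In the plane we pass to a double cover, as in \cite{CTV,HHT}, and reproduce the argument of Hartman and Wintner \cite{HW}.

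Section \ref{sec:regular} also has antecedents. Signs are attached to nodal domains in \cite{ST,OV}, but only after the interface is known to be smooth. Lifting a rough map through its averages is a device from the theory of VMO maps \cite{BN}. Comparison functions with a corner are customary in two-phase problems \cite{C}. Our removal of the nodal set is in the spirit of the Rad\'o type theorem of \cite{JL}, and test functions with vanishing gradient are disposed of in a related way in \cite[Lemma 6]{IS}.

\subsection{Heuristic considerations}

The basic examples in $\Pc(\Omega)$ are the functions $u=|w|$ with $-\Delta w=cw$. Not every element has this form: in the plane, $r^{3/2}|\cos(3\theta/2)|$ has three nodal domains, to which no alternating signs can be given. We shall prove that $u$ does have this form near every zero of order one.

Near such a zero, at all small scales, $u$ resembles a multiple of $|\langle x,e\rangle|$. The unit vector $e$ depends on the point and on the scale, and it is defined only up to sign. The matrix $\nabla u\otimes\nabla u$ ignores this sign, so its average over $B_r(x)$ singles out a line which depends continuously on $(x,r)$. The pairs $(x,r)$ fill a simply connected set, however wild $\Gamma_u$ may be, and so these lines can be oriented. We put $w=u$ where $\nabla u$ agrees with the orientation, and $w=-u$ elsewhere.

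At a zero of order one the blowups of $w$ are then linear, so $w+\eps|w|$ has a convex corner and cannot be touched from above by a $C^1$ function. At any other zero, a touching function has a critical point, and this can be avoided by a small tilt. Hence the maximum principle works as if the nodal set were not there.

Sections \ref{sec:prelim} and \ref{sec:blowup} contain the monotonicity formula and the blowup analysis. The dimension bounds are proved in Section \ref{sec:dim}, and the argument just outlined is carried out in Section \ref{sec:regular}. Section \ref{sec:end} treats singular points in the plane and completes the proof.

\section{Preliminaries}\label{sec:prelim}

Let $u\geq0$ be locally Lipschitz and satisfy (P1). Testing the equation with $(u-\eps)^+\varphi$ and letting $\eps\to0^+$, we get
\begin{equation}\label{eq:outer}
\int_\Omega(|\nabla u|^2-cu^2)\varphi=-\int_\Omega u\langle\nabla u,\nabla\varphi\rangle
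\end{equation}
for every Lipschitz function $\varphi$ with compact support in $\Omega$. Define
\[
H_u(x_0,r)=\frac1{r^{N-1}}\int_{\partial B_r(x_0)}u^2,\qquad
E_u(x_0,r)=\frac1{r^{N-2}}\int_{B_r(x_0)}(|\nabla u|^2-cu^2),\qquad
\Nc_u=\frac{E_u}{H_u}.
\]
We omit $u$ and $x_0$ when they are clear. Both $H$ and $E$ are locally Lipschitz in $r$, and \eqref{eq:outer} with radial cut-off functions gives
\begin{equation}\label{eq:H'}
H'(r)=\frac2{r^{N-1}}\int_{\partial B_r(x_0)}u\,\partial_\nu u=\frac2rE(r)
\end{equation}
for a.e.\ $r$. In particular $H$ is of class $C^1$, and $(\log H)'=2\Nc/r$ wherever $H>0$.

\begin{teo}\label{teo:almgren}
Let $u\in\Pc(\Omega)$. Then $\Gamma_u$ has empty interior. For every $x_0\in\Omega$, on the interval of admissible radii, $H$ is positive and $\exp(2\Lambda r^2)(\Nc(r)+1)$ is positive and non decreasing.

If $u\in\Pc_0$ and $\Nc(x_0,\cdot)$ equals a constant $\gamma$, then $\langle\nabla u,x-x_0\rangle=\gamma u$ a.e., that is, $u$ is homogeneous of degree $\gamma$ about $x_0$.
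\end{teo}

\begin{proof}
Let $x_0=0$, $D=r^{2-N}\int_{B_r}|\nabla u|^2$ and $M=r^{-N}\int_{B_r}u^2$. By (P2),
\[
E'=\frac2{r^{N-2}}\int_{\partial B_r}(\partial_\nu u)^2+R,\qquad
R=\frac1{r^{N-1}}\int_{B_r}c\big(2u\langle\nabla u,x\rangle+(N-2)u^2\big)-\frac1{r^{N-2}}\int_{\partial B_r}cu^2.
\]
In $B_r$ we have $2|u\langle\nabla u,x\rangle|\leq u^2+r^2|\nabla u|^2$. Integrating $\dive(u^2x)$ over $B_r$ therefore gives $(N-1)M\leq D+H$. For admissible $r$ it follows that $|E-D|\leq\Lambda r^2M\leq(D+H)/2$, whence
\begin{equation}\label{eq:R}
D+H\leq2(E+H),\qquad |R|\leq\Lambda r\big((N-1)M+D+H\big)\leq4\Lambda r(E+H).
\end{equation}
Using \eqref{eq:H'} we find, a.e.\ on any interval where $H>0$,
\[
\Nc'=\frac2{r^NH}\int_{\partial B_r}(r\partial_\nu u-\Nc u)^2+\frac RH\geq-4\Lambda r(\Nc+1).
\]
This gives the monotonicity on such intervals, and also the last assertion.

It remains to study the zeros of $H$. If $H(r)=0$, then $H'(r)=0$ because $H\geq0$. So $E(r)=0$, and $u\equiv0$ in $B_r$ by \eqref{eq:R}. If instead $H(r)>0$, then $H>0$ on $(0,r]$. Indeed, if $r_0>0$ were the largest zero of $H$ below $r$, then $(\log H)'=2\Nc/r$ would be bounded above on $(r_0,r]$, and $H$ could not tend to zero at $r_0$.

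These two facts show that $u$ vanishes on every admissible ball centered at an interior point of $\Gamma_u$. The interior of $\Gamma_u$ is thus closed in $\Omega$, hence empty. By the first fact, $H>0$.
\end{proof}

We can now define the \emph{order} of $u$ at $x_0$ as the finite number $\gamma_u(x_0)=\lim_{r\to0^+}\Nc_u(x_0,r)$.

\begin{coro}\label{coro:order}
Let $u\in\Pc(\Omega)$ and $x_0\in\Omega$.
\begin{itemize}
\item[(i)] $\displaystyle\gamma_u(x_0)=\lim_{r\to0^+}\frac{\log H(x_0,r)}{2\log r}$. In particular $\gamma_u\geq1$ on $\Gamma_u$, and $\gamma_u(x_0)\leq1$ whenever $\liminf_{r\to0^+}H(x_0,r)/r^2>0$.
\item[(ii)] If $x_k\to x_0$ and $r_k\to0^+$, then $\limsup_k\Nc(x_k,r_k)\leq\gamma_u(x_0)$.
\item[(iii)] If $x_0\in\Gamma_u$ and $s\leq r$ are admissible, then $H(x_0,s)/s^2\leq8H(x_0,r)/r^2$.
\end{itemize}
\end{coro}

\begin{proof}
(i) Integrate $(\log H)'=2\Nc/r$, and note that $H=O(r^2)$ at a zero of a Lipschitz function.

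(ii) For a fixed admissible $r$ and large $k$ we have $\Nc(x_k,r_k)+1\leq\exp(2\Lambda r^2)(\Nc(x_k,r)+1)$. Let $k\to\infty$ and then $r\to0^+$.

(iii) By (i) and monotonicity, $\Nc(r)+1\geq2\exp(-2\Lambda r^2)\geq2-4\Lambda r^2$. Hence $(\log(H/r^2))'\geq-8\Lambda r$. Integrate from $s$ to $r$, and use $\exp(4\Lambda r^2)\leq\exp(2)<8$.
\end{proof}

\section{Compactness and classification of blowups}\label{sec:blowup}

Fix $u\in\Pc(\Omega)$. Given centers $z_k\in\Gamma_u$ with $z_k\to z\in\Gamma_u$ and scales $t_k\to0^+$, the associated \emph{blowup sequence} is
\[
v_k(x)=\frac{u(z_k+t_kx)}{\rho_k},\qquad\rho_k^2=H_u(z_k,t_k).
\]
A change of variables shows that $v_k\in\Pc((\Omega-z_k)/t_k)$, with potential $c_k(x)=t_k^2c(z_k+t_kx)$, and that
\[
H_{v_k}(0,1)=1,\qquad\Nc_{v_k}(y,r)=\Nc_u(z_k+t_ky,t_kr).
\]

\begin{teo}\label{teo:blowup}
Along a subsequence, $v_k$ converges to some $v\in\Pc_0$ locally uniformly, strongly in $H^1_{\rm loc}(\R^N)$, and in $C^1_{\rm loc}(\{v>0\})$. Moreover:
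\begin{itemize}
\item[(i)] if $y_k\to y$, then $\limsup_k\gamma_u(z_k+t_ky_k)\leq\gamma_v(y)$;
\item[(ii)] if $z_k=z$ for all $k$, or if $\gamma_u(z)=1$, then $v$ is homogeneous of degree $\gamma_u(z)$.
\end{itemize}
\end{teo}

Convergence of blowup sequences will always be meant in these three senses. The proof rests on the following estimate.

\begin{lemma}\label{lemma:lip}
If $z\in\Gamma_u$ and $4r$ is admissible at $z$, then $|\nabla u|^2\leq C(N)H(z,4r)/r^2$ a.e.\ in $B_r(z)$.
\end{lemma}

\begin{proof}
Put
\[
K(y,s)=\frac1{s^{N+2}}\int_{B_s(y)}u^2=\int_0^1t^{N+1}\,\frac{H(y,ts)}{(ts)^2}\,dt.
\]
For $y\in\Gamma_u$ and admissible $s\leq s'$, Corollary \ref{coro:order}(iii) gives $K(y,s)\leq8K(y,s')$ and $K(y,s)\leq8H(y,s)/s^2$. Since $\nabla u=0$ a.e.\ on $\Gamma_u$, we only consider $x\in B_r(z)\setminus\Gamma_u$. Let $y$ be a zero nearest to $x$, and $d=|x-y|<r$. The equation holds in $B_d(x)$, and $B_d(x)\subset B_{2d}(y)\subset B_{2r}(y)\subset B_{4r}(z)$. By (T1), with constants depending only on $N$,
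\[
|\nabla u(x)|^2\leq CK(x,d)\leq CK(y,2d)\leq CK(y,2r)\leq CK(z,4r)\leq CH(z,4r)/r^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:blowup}]
Let $\gamma=\gamma_u(z)$ and fix $R\geq1$. By Corollary \ref{coro:order}(ii), for large $k$ we have $\Nc_{v_k}(0,\cdot)\leq\gamma+1$ on $[1,4R]$, and so $H_{v_k}(0,4R)\leq(4R)^{2\gamma+2}$. By Lemma \ref{lemma:lip} the $v_k$ are uniformly Lipschitz in $B_R$, and they vanish at the origin. Hence a subsequence converges, locally uniformly and weakly in $H^1_{\rm loc}$, to a locally Lipschitz $v\geq0$ with $v(0)=0$ and $H_v(0,1)=1$. Since $c_k\to0$ uniformly, $v$ is harmonic in $\{v>0\}$, and by (T1) the convergence is $C^1_{\rm loc}$ there.

Identity \eqref{eq:outer} applies to both $v_k$ and $v$. For $\varphi\in C_c^\infty(\R^N)$ it gives
\[
\int|\nabla v_k|^2\varphi=\int c_kv_k^2\varphi-\int v_k\langle\nabla v_k,\nabla\varphi\rangle\longrightarrow-\int v\langle\nabla v,\nabla\varphi\rangle=\int|\nabla v|^2\varphi,
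\]
so the convergence is strong in $H^1_{\rm loc}$. Once integrated between two positive radii, (P2) involves only volume integrals, and it passes to the limit. Thus $v\in\Pc_0$.

If $y_k\to y$ and $r>0$, then $\Nc_{v_k}(y_k,r)\to\Nc_v(y,r)$. Therefore
\[
\gamma_u(z_k+t_ky_k)+1\leq\exp(2\Lambda t_k^2r^2)(\Nc_{v_k}(y_k,r)+1)\longrightarrow\Nc_v(y,r)+1,
\]
and (i) follows as $r\to0^+$. Finally, $\Nc_v(0,r)=\lim_k\Nc_u(z_k,t_kr)$. If $z_k=z$, this limit is $\gamma$. If $\gamma=1$, Corollary \ref{coro:order} gives $1\leq\gamma_v(0)\leq\Nc_v(0,r)\leq1$. In both cases (ii) follows from Theorem \ref{teo:almgren}.
\end{proof}

Next we describe the homogeneous limits. For $v\in\Pc_0$, let
\[
L_v=\{y\in\R^N:\ \langle\nabla v,y\rangle=0\text{ a.e.}\}
\]
be the linear space of the directions along which $v$ is constant.

\begin{prop}\label{prop:cones}
Let $v\in\Pc_0$ be homogeneous of degree $\gamma\geq1$.
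\begin{itemize}
\item[(i)] If $\gamma_v(y)\geq\gamma$, then $y\in L_v$.
\item[(ii)] $\dim L_v\leq N-1$, and $\dim L_v\leq N-2$ if $\gamma>1$.
\item[(iii)] If $\gamma=1$, then $v(x)=a|\langle x,e\rangle|$ for some $a>0$ and some unit vector $e$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By homogeneity, $\Nc_v(y,r)=\Nc_v(y/r,1)\to\Nc_v(0,1)=\gamma$ as $r\to\infty$. If $\gamma_v(y)\geq\gamma$, monotonicity forces $\Nc_v(y,\cdot)\equiv\gamma$. Then $\langle\nabla v,x-y\rangle=\gamma v=\langle\nabla v,x\rangle$ a.e., so $y\in L_v$.

(ii) Since $v$ is not constant, $L_v\neq\R^N$. If $L_v=e^\perp$ with $|e|=1$, then
\begin{equation}\label{eq:1d}
v(x)=a(\langle x,e\rangle^+)^\gamma+b(\langle x,e\rangle^-)^\gamma,\qquad a,b\geq0,\quad a+b>0.
\end{equation}
This function is harmonic in $\{v>0\}$ only if $\gamma=1$.

(iii) Every zero has order at least one, so $\Gamma_v\subseteq L_v$ by (i). Suppose that $\dim L_v\leq N-2$. Take cut-off functions $\eta_\eps$ which vanish near $L_v$, equal $1$ outside its $\eps$-neighborhood, and satisfy $|\nabla\eta_\eps|\leq C/\eps$. Then $\nabla\eta_\eps\to0$ in $L^1_{\rm loc}$. As $\nabla v$ is locally bounded, testing (P1) with $\eta_\eps\varphi$ shows that $v$ is harmonic in $\R^N$. This is impossible, because $v\geq0$, $v(0)=0$ and $v\not\equiv0$.

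Hence $L_v=e^\perp$, and \eqref{eq:1d} holds with $\gamma=1$. Consider the field
\[
Y=|\nabla v|^2(x-e)-2\langle\nabla v,x-e\rangle\nabla v.
\]
On either side of $L_v$ we have $\dive Y=(N-2)|\nabla v|^2$, and the two traces of $\langle Y,e\rangle$ on $L_v$ are $a^2$ and $b^2$. On the other hand, (P2) with $x_0=e$ says that the flux of $Y$ through $\partial B_r(e)$ equals $(N-2)\int_{B_r(e)}|\nabla v|^2$. The divergence theorem gives $(a^2-b^2)\Hh^{N-1}(L_v\cap B_r(e))=0$ for a.e.\ $r>1$, so $a=b$.
\end{proof}

\section{Hausdorff dimension of the nodal and singular sets}\label{sec:dim}

\begin{defin}
For $u\in\Pc(\Omega)$ we set
\[
\Sigma_u=\{z\in\Gamma_u:\gamma_u(z)=1\},\qquad S_u=\{z\in\Gamma_u:\gamma_u(z)>1\}=\Gamma_u\setminus\Sigma_u.
\]
\end{defin}

\begin{teo}\label{teo:dim}
Let $u\in\Pc(\Omega)$. Then:
\begin{enumerate}
\item $\dim_\Hh\Gamma_u\leq N-1$ and $\dim_\Hh S_u\leq N-2$;
\item if $N=2$, the set $S_u$ has no accumulation point in $\Omega$.
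\end{enumerate}
\end{teo}

For $s>0$ let $\Hh^s_\infty(Z)=\inf\{\sum_i(\diam C_i)^s:Z\subseteq\bigcup_iC_i\}$. This outer measure has the same null sets as $\Hh^s$. Call $z\in Z$ a \emph{thick point} of $Z$ if $\Hh^s_\infty(Z\cap\overline B_r(z))>r^s/2$ for arbitrarily small $r>0$. The next fact is classical \cite[2.10.19]{Fed}.

\begin{lemma}\label{lemma:thick}
For every $Z\subseteq\R^N$, $\Hh^s$-almost every point of $Z$ is thick.
\end{lemma}

\begin{proof}
The points which are not thick form the union of the sets
\[
T_j=\{z\in Z:\ \Hh^s_\infty(Z\cap\overline B_r(z))\leq r^s/2\text{ for all }r\leq1/j\}.
\]
Every $F\subseteq T_j$ with $\diam F\leq1/j$ satisfies $\Hh^s_\infty(F)\leq(\diam F)^s/2$. Applying this to the pieces $F\cap C_i$ of an arbitrary cover of $F$, we get $\Hh^s_\infty(F)\leq\Hh^s_\infty(F)/2$. So each such $F$ is null, and so is $T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:dim}]
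1. Fix $s>0$, and for rational $q$ let $Z_q=\{z\in\Gamma_u:\gamma_u(z)\geq q\}$. By Lemma \ref{lemma:thick}, $\Hh^s$-almost every $z\in\Gamma_u$ is a thick point of all the sets $Z_q$ which contain it. For such a point $z$, choose rationals $q_k\uparrow\gamma_u(z)$ and scales $t_k\to0^+$ so that
\[
\Hh^s_\infty(F_k)>1/2,\qquad\text{where }F_k=\overline B_1\cap\frac{Z_{q_k}-z}{t_k}.
\]
Pass to a subsequence along which the blowups with center $z$ and scales $t_k$ converge. The limit $v$ is homogeneous of degree $\gamma_u(z)$. By Theorem \ref{teo:blowup}(i) and Proposition \ref{prop:cones}(i), every limit point of a sequence $y_k\in F_k$ lies in $L_v\cap\overline B_1$. Thus every open neighborhood of $L_v\cap\overline B_1$ contains $F_k$ for large $k$. If $\dim L_v<s$, one of these neighborhoods has $\Hh^s_\infty$ measure less than $1/2$, a contradiction.

Therefore $s\leq\dim L_v$. By Proposition \ref{prop:cones}(ii), this implies $s\leq N-1$, and $s\leq N-2$ if $z\in S_u$. We conclude that $\Hh^s(\Gamma_u)=0$ for $s>N-1$ and $\Hh^s(S_u)=0$ for $s>N-2$.

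2. Let $N=2$ and let $v=r^\gamma g(\theta)\in\Pc_0$, with $\gamma\geq1$. Where $g>0$ we have $g''+\gamma^2g=0$. So each component of $\{g>0\}$ is an interval of length $\pi/\gamma$, on which $g$ has the form $a\sin\gamma(\theta-\theta_0)$. These intervals are adjacent, because $\Gamma_v$ has empty interior. It follows that $2\gamma$ is an integer. It also follows that $v$ grows linearly away from its nodal rays, so $\gamma_v(y)\leq1$ for every $y\neq0$, by Corollary \ref{coro:order}(i).

The first fact, applied to blowups with a fixed center, shows that $\gamma_u\geq3/2$ on $S_u$. Suppose now that $x_k\in S_u\setminus\{z\}$ and $x_k\to z\in\Omega$. Blow up with center $z$ and scales $t_k=|x_k-z|$. Along a subsequence, $(x_k-z)/t_k\to y\in\partial B_1$, and the homogeneous limit $v$ satisfies $\gamma_v(y)\geq3/2$ by Theorem \ref{teo:blowup}(i). This contradicts the second fact.
\end{proof}

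\section{Regularity near a zero of order one}\label{sec:regular}

The core of the paper is the following statement.

\begin{teo}\label{teo:regular}
Let $u\in\Pc(\Omega)$ and $x_0\in\Sigma_u$. There are a ball $B$ centered at $x_0$ and a function $w$, which belongs to $C^{1,\alpha}(B)$ for every $0<\alpha<1$, such that
\[
u=|w|,\qquad-\Delta w=cw,\qquad\nabla w\neq0\qquad\text{in }B.
\]
\end{teo}

We first construct the sign of $w$, and then prove the equation.

\begin{lemma}[Choice of a sign]\label{lemma:sign}
There are $\delta>0$ and a locally constant function $\sigma:B_\delta(x_0)\setminus\Gamma_u\to\{-1,1\}$ with the following property. If a blowup sequence with fixed center $z\in\Gamma_u\cap B_\delta(x_0)$ and scales $t_k$ converges to $a|\langle x,e\rangle|$, where $a>0$ and $|e|=1$, then
\[
\sigma(z+t_ke)=-\sigma(z-t_ke)\qquad\text{for large }k.
\]
\end{lemma}

\begin{proof}
For small $\delta>0$, consider the set $X_\delta=\big(B_\delta(x_0)\times[0,\delta)\big)\setminus\big(\Gamma_u\times\{0\}\big)$, and define on it the symmetric matrices
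\[
A(x,r)=\frac1{|B_r|}\int_{B_r(x)}\nabla u\otimes\nabla u\quad\text{if }r>0,\qquad A(x,0)=\nabla u(x)\otimes\nabla u(x).
\]
The map $A$ is continuous on $X_\delta$, because $u$ is of class $C^1$ outside $\Gamma_u$.

Suppose that a blowup sequence $v_k$, with centers $z_k$ and scales $t_k$, converges to $v=a|\langle x,e\rangle|$. Then
\begin{equation}\label{eq:A}
\frac{t_k^2}{\rho_k^2}A(z_k+t_ky,t_ks)\to a^2\,e\otimes e\quad\text{locally uniformly in }\big(\R^N\times[0,\infty)\big)\setminus\big(e^\perp\times\{0\}\big).
\end{equation}
Indeed, the left hand side is the average of $\nabla v_k\otimes\nabla v_k$ over $B_s(y)$, or its value at $y$ if $s=0$, and $\nabla v\otimes\nabla v=a^2e\otimes e$ outside $e^\perp$. Near a point with $s>0$ we use the convergence in $H^1_{\rm loc}$. Near a point $(y,0)$ with $y\notin e^\perp$ we use the convergence in $C^1_{\rm loc}(\{v>0\})$.

\medskip
\noindent STEP 1. If $\delta$ is small, the largest eigenvalue of $A$ is simple at every point of $X_\delta$.

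Otherwise it is multiple along a sequence $(x_k,r_k)\to(x_0,0)$. Let $z_k$ be a zero of $u$ nearest to $x_k$, and put
\[
t_k=|x_k-z_k|+r_k>0,\qquad y_k=\frac{x_k-z_k}{t_k},\qquad s_k=\frac{r_k}{t_k}.
\]
Then $z_k\to x_0$ and $t_k\to0$. Since $\gamma_u(x_0)=1$, Theorem \ref{teo:blowup}(ii) and Proposition \ref{prop:cones}(iii) show that, along a subsequence, the corresponding blowups $v_k$ converge to some $v=a|\langle x,e\rangle|$. We may also assume that $(y_k,s_k)\to(y,s)$, where $|y|+s=1$.

By the choice of $z_k$, the function $v_k$ is positive, and hence solves $-\Delta v_k=c_kv_k$, in $B_{|y_k|}(y_k)$. If $s=0$, it follows that $v$ is harmonic in $B_1(y)$, so $y\notin e^\perp$. Thus \eqref{eq:A} applies at $(y,s)$ in every case, and positive multiples of $A(x_k,r_k)$ converge to $a^2e\otimes e$. The largest eigenvalue of this matrix is simple, a contradiction.

\medskip
\noindent STEP 2. Definition of $\sigma$.

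By Step 1, the unit eigenvectors for the largest eigenvalue of $A$ form a two-sheeted covering of $X_\delta$. The set $X_\delta$ is relatively open in $\R^N\times[0,\infty)$. It is also star-shaped with respect to $(x_0,\delta/2)$, since only points with $r=0$ have been removed from a convex set. By (T3) there is a continuous choice $\xi:X_\delta\to S^{N-1}$ of such an eigenvector. For $x\in B_\delta(x_0)\setminus\Gamma_u$, Step 1 at $(x,0)$ implies $\nabla u(x)\neq0$, and we define $\sigma(x)\in\{-1,1\}$ by
\[
\xi(x,0)=\sigma(x)\frac{\nabla u(x)}{|\nabla u(x)|}.
\]
This function is continuous, hence locally constant.

\medskip
\noindent STEP 3. The change of sign.

Let $z$, $t_k$ and $e$ be as in the statement. For large $k$ the half circle
\[
\theta\in[0,\pi]\longmapsto(z+t_ke\cos\theta,\ t_k\sin\theta)
\]
lies in $X_\delta$. By \eqref{eq:A}, the line spanned by $\xi$ converges to $\R e$ uniformly along these half circles. So for large $k$ the function $\langle\xi,e\rangle$ does not vanish on the half circle, and it has the same sign at the two endpoints $(z\pm t_ke,0)$. On the other hand $\nabla v_k(\pm e)\to\pm ae$, so $\langle\nabla u,e\rangle$ has opposite signs at $z+t_ke$ and $z-t_ke$. The same must then be true of $\sigma$.
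\end{proof}

Set $B=B_{\delta/2}(x_0)$, and define $w=\sigma u$ outside $\Gamma_u$ and $w=0$ on $\Gamma_u$. Then $|w|=u$ and $w\in C(\overline B)$.

\begin{lemma}[Removal of the nodal set]\label{lemma:removal}
We have $w\in C^{1,\alpha}_{\rm loc}(B)$ for every $0<\alpha<1$, and $-\Delta w=cw$ in $B$.
\end{lemma}

\begin{proof}
For $\eps\geq0$ put $w_\eps=w+\eps u$. Let $g_\eps$ be the solution, given by (T2), of
\[
-\Delta g_\eps=cw_\eps\ \text{ in }B,\qquad g_\eps=w_\eps\ \text{ on }\partial B.
\]
Outside $\Gamma_u$ the function $w_\eps$ is locally a constant multiple of $u$. Hence $w_\eps-g_\eps$ is harmonic in $B\setminus\Gamma_u$.

Fix $\eps>0$ and $\alpha\in(1-1/N,1)$. Since $\nabla g_\eps$ is locally $\alpha$-H\"older continuous, Theorem \ref{teo:dim} shows that $\nabla g_\eps(\Gamma_u\cap B)$ has Hausdorff dimension at most $(N-1)/\alpha<N$. So there are arbitrarily small $p\in\R^N$ such that $\nabla g_\eps+p$ never vanishes on $\Gamma_u\cap B$. For such $p$, we claim that
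\[
\psi(x)=w_\eps(x)-g_\eps(x)-\langle p,x\rangle
\]
has no local maximum at a point of $\Gamma_u\cap B$.

Suppose that $z$ is such a point, and let $q=\nabla g_\eps(z)+p\neq0$. Then
\begin{equation}\label{eq:touch}
-u(z+x)\leq w_\eps(z+x)\leq\langle q,x\rangle+o(|x|)\qquad\text{as }x\to0.
\end{equation}
In particular $u$ grows at least linearly in a cone around the direction $-q$, so $H(z,r)\geq\kappa r^2$ for some $\kappa>0$ and all small $r$. By Corollary \ref{coro:order}(i), $\gamma_u(z)=1$. Hence some blowup sequence with center $z$ converges to a function $a|\langle x,e\rangle|$ with $a>0$, and $\rho_k\geq\sqrt\kappa\,t_k$.

We have $u(z\pm t_ke)=a\rho_k+o(\rho_k)$, and by Lemma \ref{lemma:sign} the function $w$ has opposite signs at these two points. Adding the upper bounds in \eqref{eq:touch} for $x=t_ke$ and $x=-t_ke$, we obtain
\[
2\eps a\rho_k+o(\rho_k)=w_\eps(z+t_ke)+w_\eps(z-t_ke)\leq o(t_k)=o(\rho_k).
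\]
This is absurd, and the claim is proved.

By the claim and the strong maximum principle, the set of points of $B$ where $\psi=\max_{\overline B}\psi$ is open. It is also closed in $B$ and does not contain $x_0$, so it is empty. Thus $\psi$ attains its maximum on $\partial B$, where $\psi=-\langle p,x\rangle$. Letting $p\to0$, we get $w_\eps\leq g_\eps$. Both sides are affine in $\eps$, so $w\leq g_0$.

The function $-\sigma$ also has the property stated in Lemma \ref{lemma:sign}, so the same argument gives $-w\leq-g_0$. Hence $w=g_0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{teo:regular}]
If $\nabla w(x_0)=0$, then $u(x)=O(|x-x_0|^{1+\alpha})$, and Corollary \ref{coro:order}(i) gives $\gamma_u(x_0)\geq1+\alpha$. Therefore $\nabla w(x_0)\neq0$, and it suffices to shrink $B$.
\end{proof}

\section{Proof of the main result}\label{sec:end}

We still have to describe the singular points in the plane, which we identify with $\mathbb C$.

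\begin{lemma}\label{lemma:plane}
Let $N=2$, $u\in\Pc(\Omega)$ and $z\in S_u$. Near $z$, the set $\Gamma_u$ consists of $m=2\gamma_u(z)$ arcs issuing from $z$. They are of class $C^1$ up to $z$, and consecutive arcs form the angle $2\pi/m$.
\end{lemma}

\begin{proof}
Let $z=0$. By Theorem \ref{teo:dim}, a small punctured disc around $0$ does not meet $S_u$. By Theorem \ref{teo:regular} and (P1), near each of its points we have $u=|w|$, where $w\in C^1$ solves $-\Delta w=cw$ and $(w,\nabla w)$ never vanishes. If $\tilde w$ is another such function, then $(\tilde w,\nabla\tilde w)=\pm(w,\nabla w)$ on the dense set $\{u>0\}$. By continuity this holds everywhere, with a locally constant sign.

The germs of these functions thus form a two-sheeted covering of the punctured disc. A loop travelled twice lifts to a loop, so (T3) applies to the pull-back of this covering under $\zeta\mapsto\zeta^2$. We obtain a $C^1$ function $W$ on a punctured disc such that
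\[
|W(\zeta)|=u(\zeta^2),\qquad-\Delta W=4|\zeta|^2c(\zeta^2)W.
\]
Put $F=\partial_\zeta W$, so that $\partial_{\bar\zeta}F=\Delta W/4$. Since $u$ is Lipschitz, both $W$ and $F$ tend to $0$ at the origin.

Suppose that $F=o(|\zeta|^{k-1})$ for an integer $k\geq1$, as is the case for $k=1$. Then $W=o(|\zeta|^k)$, so $\partial_{\bar\zeta}(\zeta^{-k}F)=\zeta^{-k}\Delta W/4$ is bounded in the punctured disc. The Cauchy transform of this bounded function is continuous. Subtracting it from $\zeta^{-k}F$ leaves a function which is holomorphic in the punctured disc and is $o(1/|\zeta|)$, so its singularity is removable. Hence $\zeta^{-k}F$ has a limit $b$ at the origin. If $b=0$, we repeat the argument with $k+1$.

The process must stop, because $\gamma_u(0)$ is finite. So there are an integer $m\geq2$ and $b\neq0$ such that
\[
F=b\zeta^{m-1}+o(|\zeta|^{m-1}),\qquad W=\tfrac2m\operatorname{Re}(b\zeta^m)+o(|\zeta|^m).
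\]
By Corollary \ref{coro:order}(i), $m=2\gamma_u(0)$. Let $G(r,\theta)=r^{-m/2}W(\sqrt r\,\mathrm e^{i\theta/2})$, so that $|G(r,\theta)|=r^{-m/2}u(r\mathrm e^{i\theta})$. The two expansions give $a>0$ and $\theta_0$ such that, as $r\to0^+$,
\[
G(r,\cdot)\to a\sin\big(\tfrac m2(\,\cdot\,-\theta_0)\big)\ \text{ in }C^1(\R),\qquad r\partial_rG\to0\ \text{ uniformly}.
\]
The zeros of the limit are simple. By the implicit function theorem, for small $r>0$ the nodal set consists of exactly $m$ curves $\theta=\theta_j(r)$, $j=1,\ldots,m$, of class $C^1$, with
\[
\theta_j(r)\to\theta_0+\frac{2\pi j}m,\qquad r\theta_j'(r)=-\frac{r\partial_rG}{\partial_\theta G}\to0.
\]
Thus $r\mapsto r\mathrm e^{i\theta_j(r)}$ is of class $C^1$ up to $r=0$, where its tangent is $\mathrm e^{i(\theta_0+2\pi j/m)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
As explained after Definition \ref{def:P}, we may assume that $u=u_1+\dots+u_h\in\Pc(\Omega)$. Then $\Gamma_U=\Gamma_u$, and we take $\Sigma_U=\Sigma_u$. Theorem \ref{teo:dim} gives the two dimension bounds, and the local finiteness of $\Gamma_U\setminus\Sigma_U$ when $N=2$.

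Let $x_0\in\Sigma_u$, and take $B$ and $w$ from Theorem \ref{teo:regular}. Since $\nabla w\neq0$, the set $\Gamma_u\cap B=\{w=0\}$ is a hyper-surface of class $C^{1,\alpha}$ for every $0<\alpha<1$. All its points have order one, by Corollary \ref{coro:order}(i), so $\Sigma_u$ is relatively open in $\Gamma_u$. On both sides of the hyper-surface $|\nabla U|=|\nabla w|$, so both one-sided limits at $x_0$ equal $|\nabla w(x_0)|\neq0$. The statement on equal angles is Lemma \ref{lemma:plane}.
\end{proof}

\end{document}
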